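\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pro}{\mathrm P}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
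\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The qudit Clifford+$T$ group and amalgamated products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81P65; Secondary 20E06, 20G30}
\keywords{Clifford group, qudit, $T$ gate, amalgamated product, thin group}

\begin{abstract}
For a prime $p\geq 5$, let $\G_3\leq \U_p(\Z[e^{2\pi i/p},1/p])$ be the group
generated by the Clifford group of one qudit and the cubic phase gate $T$. We
prove that $\G_3$ is an amalgamated product of two finite groups and is thin.
We prove the conjecture of Jain, Kalra and Prakash on the denominators of its
elements and the uniqueness of their normal form, and we give an exact formula
for the $T$-count. The group generated by the $k$-th level of the Clifford
hierarchy is likewise a thin amalgam when $p>\lcm(3,\dots,k)$; modulo scalars it
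is isomorphic to a group of polynomial automorphisms of the plane over $\F_p$.
Combined with work of Deaconu and others, our results show that Clifford+$T$ on
$m$ qudits of prime dimension $p$ is arithmetic if and only if $p=2$ or $m\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Unless we say otherwise, $p\geq 5$ is a prime. Put $\omega=e^{2\pi i/p}$,
$\pi=\omega-1$, and $R=\Z[\omega,1/p]$. Let $v$ be the $\pi$-adic valuation, so
that $v(\pi)=1$ and $v(p)=p-1$. Write $\U_p(R)$ for the group of $p\times p$
unitary matrices with entries in $R$. For $G\leq \U_p(R)$, let $\Pro G$ be its
image in $\PU(p)$.

We view $\CC^p$ as the space of functions on $\F_p$, with standard basis
$\delta_t$, $t\in\F_p$. For $f\in\F_p[x]$, let $D_f$ be multiplication by
$\omega^{f(x)}$. The Gauss sum $g=\sum_t\omega^{t^2}$ satisfies $g^2=\pm p$. The
Hadamard gate, the phase gate, and the $T$ gate \cite{HV,CAB} are
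\[
H=\frac1g\big[\omega^{st}\big]_{s,t\in\F_p},\qquad
S=D_{x(x+1)/2},\qquad T=D_{x^3/6}.
\]
For $2\leq k\leq p-1$, let $N_k$ be the finite group of the operators
\begin{equation}
\label{monomial}
\delta_t\longmapsto \pm\,\omega^{f(t)}\delta_{at+b},
\qquad \deg f\leq k,\quad a\in\F_p^\times,\quad b\in\F_p,
\end{equation}
where the sign does not depend on $t$. Set
\[
B=N_2,\qquad \C=\langle B,H\rangle,\qquad \G_k=\langle \C,N_k\rangle\leq\U_p(R).
\]
Then $\C$ is the \emph{Clifford group} and $\G_3=\langle\C,T\rangle$ is the
\emph{Clifford+$T$ group}. The group $\Pro\G_k$ is generated by the $k$-th level
of the Clifford hierarchy; see Proposition~\ref{basic}.

For $p=2$ and $p=3$ the $T$ gate has entries in $\Z[e^{2\pi i/8},1/2]$ and
$\Z[e^{2\pi i/9},1/3]$ respectively, and these rings take the place of $R$.
Clifford+$T$ on $m$ qudits is \emph{arithmetic} if it has finite index in the
group of $p^m\times p^m$ unitary matrices over the relevant ring. As in
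\cite{EP}, a subgroup of $\Pro\U_p(R)$ is \emph{thin} if it has infinite index
and its image under the $(p-1)/2$ pairwise nonconjugate complex embeddings of
$R$ is dense in $\PU(p)^{(p-1)/2}$. Earlier work gives the following.

\begin{theorem}
\label{known}
\begin{enumerate}[\upshape (a)]
\item\label{known1}
For $p=2$, one-qubit Clifford+$T$ operators have a unique normal form
\cite{MA}, and Clifford+$T$ is arithmetic for all $m\geq1$ \cite{KMM,GS}.
\item\label{known2}
For $p=3$, one-qutrit Clifford+$T$ operators have a unique normal form
\cite{GRT,PJKS}. The group is thin for $m=1$ \cite[Theorem 3.8]{EP} and
arithmetic for $m\geq 2$ \cite[Theorem 1.1]{De}.
\item\label{known3}
For $p\geq5$, Clifford+$T$ is arithmetic for $m\geq 3$ \cite[Corollary 7.3]{De}.
\item\label{known4}
For $p\geq5$, every $U\in\G_3$ can be written as
\begin{equation}
\label{normal}
U=T^{m_0}\,(S^{d_1}HT^{m_1})\cdots(S^{d_l}HT^{m_l})\,c
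\end{equation}
with $l\geq0$, $m_0,d_i\in\F_p$, $m_1,\dots,m_l\in\F_p^\times$, and $c\in\C$
\cite{JKP}.
\end{enumerate}
\end{theorem}

Jain, Kalra and Prakash \cite{JKP} left open whether \eqref{normal} is unique.
Their proof of its optimality and their synthesis algorithm both assume that it
is. They proposed to approach uniqueness through the following formula, which
they tested numerically for $p\leq29$. Put $n=\lfloor p/3\rfloor$. Let $\den(U)$
be the least $e\geq0$ for which $\pi^eU$ has entries in $\Z[\omega]$. The
\emph{$H$-count} of the word \eqref{normal} is $h=l$ if $c\in B$, and $h=l+1$
otherwise.

\begin{conjecture}[{\cite[Conjecture 1]{JKP}}]
\label{conj}
If $U$ is given by a word \eqref{normal} of $H$-count $h$, then $\den(U)=0$ for
$h=0$, and $\den(U)=\lceil nh/2\rceil+n$ for $h\geq1$.
\end{conjecture}

The \emph{$T$-count} of $U\in\G_3$ is the least $t$ for which $U$ is a product
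of Clifford gates and $t$ powers of $T$. Let $x$ be the function with values
$0,1,\dots,p-1$. Write $Ux^j=\sum_i u_{ij}x^i$ with $0\leq i,j<p$, and set
\begin{equation}
\label{nu}
\nu(U)=\min_{i,j}\Big(v(u_{ij})+\frac{j-i}2\Big).
\end{equation}
Our main result settles these questions for every $p\geq5$.

\begin{theorem}
\label{main}
Let $p\geq5$ be a prime.
\begin{enumerate}[\upshape (a)]
\item\label{main1}
We have $\G_3\cong\C*_BN_3$, and the normal form \eqref{normal} is unique.
\item\label{main2}
Conjecture \textup{\ref{conj}} is true.
\item\label{main3}
The $T$-count of $U\in\G_3$ is $-2\nu(U)/n$, and \eqref{normal} attains it.
\item\label{main4}
The group $\Pro\G_3$ is virtually free and thin.
\end{enumerate}
\end{theorem}

The proof extends to higher levels. For $k\geq3$, call $(p,k)$ \emph{admissible}
if there is an integer $r$ with $0<r<p$ such that each of $3,4,\dots,k$ divides
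$r$ or $p-r$. This holds whenever $p>\lcm(3,\dots,k)$. It holds for $k=3$ and all
$p\geq 5$ (take $r=3$), and for $k=4$ and all $p\geq7$ (take $r=3$ or $r=12$).

\begin{theorem}
\label{levels}
Suppose that $(p,k)$ is admissible.
\begin{enumerate}[\upshape (a)]
\item\label{levels1}
We have $\G_k\cong\C*_BN_k$.
\item\label{levels2}
The group $\Pro\G_k$ is isomorphic to the group of polynomial automorphisms of
the plane over $\F_p$ generated by $\ASL_2(\F_p)=\F_p^2\rtimes\SL_2(\F_p)$ and
$(x,y)\mapsto(x,y+x^{k-1})$.
\item\label{levels3}
The group $\Pro\G_k$ is virtually free and thin, and $[\G_k:\G_j]=\infty$ for
$3\leq j<k$.
\end{enumerate}
\end{theorem}

Some condition on $(p,k)$ is needed, since \eqref{levels1} is false for $k=p-1$
(Proposition~\ref{fails}). We do not know whether $\Pro\G_k$ is thin for the
pairs that are not admissible. Finally, we settle the cases $m=1,2$ left out of
Theorem~\ref{known}\eqref{known3}.

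\begin{theorem}
\label{classify}
Let $p$ be any prime and $m\geq1$. Clifford+$T$ on $m$ qudits of dimension $p$
is arithmetic if and only if $p=2$ or $m\geq2$.
\end{theorem}

\noindent The case $m=2$ is a short deduction from a criterion in Deaconu's
preprint \cite{De}. Theorems \ref{main} and \ref{levels} do not depend on
\cite{De}.

For one qubit or qutrit the ambient arithmetic group acts on a Bruhat--Tits
tree, and \cite{EP} prove thinness by means of this action. For $p\geq5$ the
building has dimension $(p-1)/2$, and we work with vectors instead. In
Section~\ref{norms} we put a family of $\pi$-adic norms $v_\alpha$ on the
functions on $\F_p$. The Clifford group preserves $v_{1/2}$, while a phase of
degree $d$ preserves $v_{1/d}$. Comparing the two norms gives a ping-pong
argument in Section~\ref{amalgams}, and exact valuations in
Section~\ref{denominators}. Weighted norms of this kind come from Dwork's theory
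of exponential sums \cite{Dw}. The unit ball of $v_{1/2}$ is a local analogue of
the Barnes--Wall lattice. For qubits, Kliuchnikov and Sch\"onnenbeck \cite{KS}
pointed out that denominators in a Barnes--Wall basis are closely related to the
$T$-count.

\section{The Clifford group and the groups $\G_k$}
\label{clifford}

\begin{proposition}
\label{basic}
Suppose $2\leq k\leq p-1$.
\begin{enumerate}[\upshape (a)]
\item\label{basic1}
The scalars in $\G_k$ form the group $\langle-\omega\rangle\leq B$.
\item\label{basic2}
The elements $1$ and $S^dH$, $d\in\F_p$, represent $\C/B$. In particular
$\C\smallsetminus B=BHB$.
\item\label{basic3}
Every element of $N_k\smallsetminus B$ is $D_f\beta$ with $\beta\in B$ and
$3\leq\deg f\leq k$. The powers of $T$ represent $N_3/B$.
\item\label{basic4}
We have $\#\Pro N_k=p^{k+1}(p-1)$ and $\#\Pro\C=p^3(p^2-1)$.
\item\label{basic5}
If $\deg f=k$, then $\G_k=\langle\C,D_f\rangle$. The group $\Pro\G_k$ is
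generated by the $k$-th level of the Clifford hierarchy.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{basic1}: The generators have finite order. So a scalar in $\G_k$ has
determinant a root of unity, and is itself a root of unity in $\Q(\omega)$.

\eqref{basic2}: Modulo scalars this is the Bruhat decomposition of
$\Pro\C\cong\ASL_2(\F_p)$; see \cite{Ap} and \cite[Sections 3--4]{JKP}. Now use
\eqref{basic1}.

Parts \eqref{basic3} and \eqref{basic4} follow from \eqref{monomial} and
\eqref{basic2}.

\eqref{basic5}: The commutator of $D_f$ with a translation is $D_{f_1}$ with
$\deg f_1=\deg f-1$. Repeating this, we obtain phases of all degrees at most
$k$. Every one-qudit gate of level $k$ is $cDc'$ with $c,c'$ Clifford and $D$
diagonal of level $k$ \cite{dSL}. For $k\leq p-1$ these diagonal gates are the
scalar multiples of the $D_f$ with $\deg f\leq k$ \cite{CGK}.
\end{proof}

\section{Norms on the functions on $\F_p$}
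\label{norms}

Embed $\Q(\omega)$ in $K=\overline{\Q}_p$ and extend $v$ to $K$. Let $\OO$ be
the valuation ring of $K$, with residue field $\Fb$. Identify $\F_p$ with the set
of integers $\{0,\dots,p-1\}$, and let $V$ be the algebra of $K$-valued functions
on it. Then $\U_p(R)$ acts on $V$. The functions $1,x,\dots,x^{p-1}$ are an
$\OO$-basis of the $\OO$-valued functions, because the Vandermonde determinant is
prime to $p$.

\begin{definition}
Let $\alpha>0$ be rational, and choose a root $\pi^\alpha\in K$. For
$w=\sum_{j<p}w_jx^j\in V$ put
\[
v_\alpha(w)=\min_j\big(v(w_j)-\alpha j\big),\qquad
\Lambda_\alpha=\{w\in V\mid v_\alpha(w)\geq0\}.
\]
Let $P_m$ be the $\OO$-span of the $x^j$ with $j\leq\min(m,p-1)$.
\end{definition}

Put $z=\pi^\alpha x$. The lattice $\Lambda_\alpha$ has basis $1,z,\dots,z^{p-1}$,
and $\prod_{t=0}^{p-1}(z-t\pi^\alpha)=0$. Hence $\Lambda_\alpha$ is a ring. Its
reduction modulo the maximal ideal of $\OO$ is
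\[
A=\Fb[z]/(z^p).
\]
We write $I_j=z^jA$. Note that $v_\alpha\geq-\alpha\min(m,p-1)$ on $P_m$.

\begin{lemma}
\label{phase}
Let $f\in\F_p[x]$ have degree at most $d$, where $d\geq 2$, and let $a$ be its
coefficient of $x^d$.
\begin{enumerate}[\upshape (a)]
\item\label{phase1}
The function $\omega^f$ lies in $\Lambda_{1/d}$, with reduction
$E=\sum_{dm<p}a^mz^{dm}/m!$.
\item\label{phase2}
If $d=3$, then $\pi^{n/2}\omega^f$ lies in $\Lambda_{1/2}$, with reduction
$a^nz^{3n}/n!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift the coefficients of $f$ to $\{0,\dots,p-1\}$. We have the finite expansion
\[
\omega^{f}=\sum_{m\geq0}\pi^m\binom{f}{m}.
\]
If $1\leq m$ and $dm<p$, then $m!$ is a unit and
$\binom fm\in a^mx^{dm}/m!+P_{dm-1}$. For all $m$ the function $\binom fm$ takes
integer values, so it lies in $P_{p-1}$.

\eqref{phase1}: A term with $dm<p$ lies in $\Lambda_{1/d}$ and reduces to
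$a^mz^{dm}/m!$. A term with $dm\geq p$ has $v_{1/d}\geq m-(p-1)/d>0$.

\eqref{phase2}: Here $3m<p$ means $m\leq n$. A term with $m<n$ has
$v_{1/2}\geq-m/2>-n/2$. Since $p-1\leq3n+1$, a term with $m>n$ has
$v_{1/2}\geq n+1-(3n+1)/2>-n/2$. The term with $m=n$ gives the stated reduction.
\end{proof}

From now on $\Lambda=\Lambda_{1/2}$.

\begin{lemma}
\label{fourier}
The gate $H$ preserves $\Lambda$. Its reduction $\overline H$ sends $z^j$ to a
nonzero multiple of $z^{p-1-j}$ for $0\leq j<p$.
\end{lemma}

\begin{proof}
We have
\[
g\,Hx^j=\sum_{t=0}^{p-1}t^j\omega^{tx}=\sum_{m\geq0}\pi^mF_m,
\qquad F_m=\sum_{t=0}^{p-1}t^j\binom{tx}{m}\in P_m.
\]
Put $e=p-1-j$. Modulo $p$, the power sum $\sum_tt^i$ is $0$ for $0\leq i<p-1$
and is $-1$ for $i=p-1$. Expanding $\binom{tx}m$ in powers of $tx$, we find
\[
F_m\in pP_m\quad\text{for }m<e,\qquad F_e\in-x^e/e!+pP_e.
\]
On $\pi^mP_m$ we have $v_{1/2}\geq m/2$, and on $p\pi^mP_m$ we have
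$v_{1/2}\geq p-1>e/2$. Therefore $gHx^j=-\pi^{e/2}z^e/e!+w$ with
$v_{1/2}(w)>e/2$. Multiplying by $\pi^{j/2}$, we see that
$g\pi^{-(p-1)/2}Hz^j$ lies in $\Lambda$ and reduces to $-z^e/e!$. The lemma
follows, as $v(g)=(p-1)/2$.
\end{proof}

\begin{proposition}
\label{flags}
Every $c\in\C$ satisfies $c\Lambda=\Lambda$, and so induces a linear automorphism
$\overline c$ of $A$. Moreover:
\begin{enumerate}[\upshape (a)]
\item\label{flags1}
If $c\in B$, then $\overline c\,I_j=I_j$ for all $j$.
\item\label{flags2}
If $c\notin B$, then $\overline c\,I_{p-r}\cap I_r=0$ for $0<r<p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $B$ is generated by $-1$, the $D_f$ with $\deg f\leq2$, and the affine
substitutions of the variable. By Lemma~\ref{phase}\eqref{phase1}, such a $D_f$
preserves $\Lambda$ and acts on $A$ as multiplication by a unit. An affine
substitution is an algebra automorphism of $V$ which sends $x$ into
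$ax+b+pP_{p-1}$, with integers $a,b$ and $p\nmid a$. It sends $z$ to an element of
$\Lambda$ with reduction $az$. So it preserves $\Lambda$ and induces
$z\mapsto az$ on $A$. Together with Lemma~\ref{fourier}, this proves the first
assertion and \eqref{flags1}.

By Lemma~\ref{fourier}, $\overline HI_{p-r}$ is the span of $1,\dots,z^{r-1}$,
which meets $I_r$ trivially. Now \eqref{flags2} follows from \eqref{flags1} and
$\C\smallsetminus B=BHB$.
\end{proof}

\section{Amalgamated products and the Clifford hierarchy}
\label{amalgams}

\begin{definition}
For $0\neq w\in V$, let $\ord(w)$ be the least $j$ at which $v(w_j)-j/2$ attains
its minimum. Thus, if $w$ is scaled so that $v_{1/2}(w)=0$, its reduction lies in
$I_j$ exactly when $\ord(w)\geq j$.
\end{definition}

\begin{lemma}
\label{pade}
Suppose $0<r<p$ and $d\geq 2$ divides $r$ or $p-r$. Let $a\in\Fb^\times$ and
$E=\sum_{dm<p}a^mz^{dm}/m!$. If $\phi\in A$ is a nonzero polynomial of degree
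less than $r$, then some $z^i$ with $p-r\leq i<p$ has a nonzero coefficient in
$E\phi$.
\end{lemma}

\begin{proof}
Choose $\rho\in\{0,\dots,d-1\}$ so that $\phi$ has a nonzero term whose exponent
is $\rho$ modulo $d$. By the hypothesis on $d$, the intervals $[0,r)$ and
$[p-r,p)$ contain the same number $s$ of integers congruent to $\rho$. Let
$\sum_{l<s}b_lz^{\rho+dl}$ be the part of $\phi$ in this class. For $\rho+dm<p$,
the coefficient of $z^{\rho+dm}$ in $E\phi$ is
\[
\sum_{l\leq m,\ l<s}\frac{b_la^{m-l}}{(m-l)!}=\frac{a^m}{m!}\,Q(m),\qquad
Q(X)=\sum_{l<s}b_la^{-l}X(X-1)\cdots(X-l+1).
\]
The polynomial $Q$ is nonzero and has degree less than $s$. The $s$ integers $m$
with $p-r\leq\rho+dm<p$ are distinct modulo $p$, so one of them is not a root
of $Q$.
\end{proof}

\begin{proposition}
\label{push}
Suppose $0<r<p$, and let $f\in\F_p[x]$ have degree $d\geq3$ dividing $r$ or
$p-r$. If $\ord(w)<r$, then $\ord(D_fw)\geq p-r$.
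\end{proposition}

\begin{proof}
Put $\alpha=1/d<1/2$ and $j_0=\ord(w)$. Scale $w$ so that $v_\alpha(w)=0$. For
$j>j_0$ we have $v(w_j)-j/2\geq v(w_{j_0})-j_0/2$, and hence
\[
v(w_j)-\alpha j\;\geq\;v(w_{j_0})-\alpha j_0+(\tfrac12-\alpha)(j-j_0)\;>\;0.
\]
So the reduction $\phi$ of $w\in\Lambda_\alpha$ is a nonzero polynomial of degree
at most $j_0<r$.

By Lemma~\ref{phase}\eqref{phase1}, $w'=D_fw$ lies in $\Lambda_\alpha$ and has
reduction $E\phi$. Thus $v(w'_j)\geq\alpha j$ for all $j$. By Lemma~\ref{pade},
equality holds for some index $i\geq p-r$. For every $j<p-r$ we obtain
\[
v(w'_j)-j/2\;\geq\;(\alpha-\tfrac12)j\;>\;(\alpha-\tfrac12)i\;=\;v(w'_i)-i/2 .
\]
This means that $\ord(w')\geq p-r$.
\end{proof}

\begin{theorem}
\label{amalgam}
If $(p,k)$ is admissible, the natural map $\C*_BN_k\to\G_k$ is an isomorphism.
Consequently $\Pro\G_k\cong\Pro\C*_{\Pro B}\Pro N_k$.
\end{theorem}

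\begin{proof}
An element of the amalgam outside $\C$ has the form $c_tWc_0$, where
$c_0,c_t\in\C$ and
\begin{equation}
\label{word}
W=\gamma_tc_{t-1}\gamma_{t-1}\cdots c_1\gamma_1,\qquad t\geq1,\quad
\gamma_i\in N_k\smallsetminus B,\quad c_1,\dots,c_{t-1}\in\C\smallsetminus B.
\end{equation}
It suffices to show that the matrix $W$ is not in $\C$.

Choose $r$ as in the definition of admissibility, and set
\[
\mathcal X=\{w\neq 0\mid\ord(w)\geq p-r\},\qquad
\mathcal Y=\{w\neq 0\mid\ord(w)<r\}.
\]
By Proposition~\ref{flags}, $B$ preserves $\ord$, and every element of
$\C\smallsetminus B$ maps $\mathcal X$ into $\mathcal Y$. By Propositions
\ref{basic}\eqref{basic3} and \ref{push}, every element of $N_k\smallsetminus B$
maps $\mathcal Y$ into $\mathcal X$. Hence $W\mathcal Y\subseteq\mathcal X$.

If $W$ were in $\C$, the linear automorphism $\overline W$ of $A$ would map
$A\smallsetminus I_r$ into $I_{p-r}$. This is impossible, because
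$A\smallsetminus I_r$ spans $A$ and $I_{p-r}\neq A$. The last assertion follows
from Proposition~\ref{basic}\eqref{basic1}.
\end{proof}

\begin{corollary}
\label{plane}
If $(p,k)$ is admissible, $\Pro\G_k$ is isomorphic to the group of polynomial
automorphisms generated by $\ASL_2(\F_p)$ and $(x,y)\mapsto(x,y+x^{k-1})$.
\end{corollary}

\begin{proof}
Send the operator \eqref{monomial} to
\begin{equation}
\label{classical}
(x,y)\longmapsto\big(ax+b,\ a^{-1}(y+f'(x))\big).
\end{equation}
By the chain rule this is a homomorphism. Since $k<p$, it identifies $\Pro N_k$
with the group $\mathcal T_k$ of triangular automorphisms of Jacobian $1$ and
degree at most $k-1$.

The Clifford group permutes by conjugation the $p^2$ operators
$A_{x,y}\colon\delta_{x-s}\mapsto\omega^{2ys}\delta_{x+s}$, and this action
identifies $\Pro\C$ with $\ASL_2(\F_p)$ \cite{Ap,Gr}. On $\Pro B$ the action is
\eqref{classical}, because $f(x+s)-f(x-s)=2sf'(x)$ when $\deg f\leq2$. So
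Theorem~\ref{amalgam} gives
$\Pro\G_k\cong\ASL_2(\F_p)*_{\mathcal T_2}\mathcal T_k$.

By the theorem of Jung and van der Kulk \cite{vdK}, the group of polynomial
automorphisms of the plane over any field is the amalgam of the affine and
triangular groups over their intersection. The triangular elements of
$\ASL_2(\F_p)$ and the affine elements of $\mathcal T_k$ both form the group
$\mathcal T_2$. Hence our amalgam embeds in it. The generators come from
Proposition~\ref{basic}\eqref{basic5} with $f=x^k/k$.
\end{proof}

\begin{proposition}
\label{fails}
The natural map $\C*_BN_{p-1}\to\G_{p-1}$ is not injective.
\end{proposition}

\begin{proof}
Put $J=D_{1-x^{p-1}}$ and $D=D_{x^{p-2}}$. Both lie in $N_{p-1}\smallsetminus B$.
The gate $J$ is a complex reflection in $\delta_0$, so $M=HJH^{-1}$ is a complex
reflection in the constant function $\mathbf 1$. Since $x^{p-2}$ permutes $\F_p$,
the vector $D\mathbf 1$ is orthogonal to $\mathbf 1$. Hence $M$ commutes with
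$DMD^{-1}$. Their commutator is a nonempty reduced word in the amalgam.
\end{proof}

\section{Denominators and $T$-counts}
\label{denominators}

In this section $k=3$ and $r=p-3n\in\{1,2\}$. The number $\nu(U)$ of \eqref{nu}
is the least valuation of an entry of $U$ in the basis $1,z,\dots,z^{p-1}$ of
$\Lambda$. Therefore $\nu(UU')\geq\nu(U)+\nu(U')$. By Proposition~\ref{flags},
$\nu$ vanishes on $\C$ and is unchanged by multiplication by $\C$ on either side.

\begin{proposition}
\label{leading}
Let $W$ be a word \eqref{word} with $k=3$. Then $\pi^{nt/2}W$ maps $\Lambda$ into
itself, and its reduction has kernel $I_r$ and image $I_{p-r}$. In particular
$\nu(W)=-nt/2$.
\end{proposition}

\begin{proof}
Multiplication by $z^{3n}=z^{p-r}$ on $A$ has kernel $I_r$ and image $I_{p-r}$.
So the case $t=1$ follows from Lemma~\ref{phase}\eqref{phase2} and
Proposition~\ref{flags}\eqref{flags1}. Let $\overline\gamma_i$ be the reduction
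of $\pi^{n/2}\gamma_i$. By Proposition~\ref{flags}\eqref{flags2}, the map
$\overline\gamma_{i+1}\overline c_i$ is injective on $I_{p-r}$, and so maps
$I_{p-r}$ onto itself. The claim follows by induction on $t$.
\end{proof}

\begin{theorem}
\label{count}
Let $U\in\G_3$ be given by a word \eqref{normal} of $H$-count $h$, containing $t$
nontrivial powers of $T$.
\begin{enumerate}[\upshape (a)]
\item\label{count1}
The $T$-count of $U$ equals $t$, and $t=-2\nu(U)/n$.
\item\label{count2}
We have $\den(U)=0$ if $h=0$, and $\den(U)=\lceil nh/2\rceil+n$ if $h\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{count1}: Proposition~\ref{leading} gives $\nu(U)=-nt/2$. Any product of
Clifford gates and $t'$ powers of $T$ has $\nu\geq-nt'/2$. If this product is
$U$, then $t'\geq t$.

\eqref{count2}: If $h=0$, then $U\in N_3$ has integral entries. Suppose $h\geq1$,
and put
\[
\kappa=\frac{p-1+n(h-1)}2 .
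\]
We first show that $\den(U)=\lfloor\kappa\rfloor$. Multiplying $U$ on either side
by an element of $N_3$ does not change $\den(U)$. So if $h=1$ we may take $U=H$,
and then $\den(U)=v(g)=\kappa$. If $h\geq2$ we may take $U=HWH$, where $W$ is a
word \eqref{word} with $h-1$ letters $\gamma_i$.

Consider a column $u=HWH\delta_s=\sum_j u_jx^j$ of this matrix. The function
$gH\delta_s=\omega^{sx}$ lies in $\Lambda$ and has reduction $1$, by
Lemma~\ref{phase}\eqref{phase1} with $d=2$ and $a=0$. Since $1\notin I_r$,
Proposition~\ref{leading} shows that $g\pi^{n(h-1)/2}u$ lies in $\Lambda$ and
reduces to a nonzero element of $\overline HI_{p-r}$. As $r\leq 2$, this subspace
lies in the span of $1$ and $z$. Thus $v(u_j)\geq-\kappa+j/2$ for all $j$, with
equality for $j=0$ or $j=1$. Hence
\[
-\kappa\;\leq\;\min_jv(u_j)\;\leq\;-\kappa+\tfrac12 .
\]
The minimum is an integer, because $u_j\in\Q(\omega)$. So it equals
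$-\lfloor\kappa\rfloor$. It is also the least valuation of a value of $u$, since
the $x^j$ are an $\OO$-basis of the $\OO$-valued functions. This proves
$\den(U)=\lfloor\kappa\rfloor$.

Finally, $\lfloor\kappa\rfloor=n+\lfloor(nh+r-1)/2\rfloor$. For $r=2$ this is
$n+\lceil nh/2\rceil$. For $r=1$ the integer $n=(p-1)/3$ is even, and we get the
same value.
\end{proof}

\begin{corollary}
\label{synthesis}
Given $U\in\U_p(R)$, one can decide whether $U\in\G_3$, and if so find a circuit
of least $T$-count. This takes at most $2|\nu(U)|/n$ rounds, each evaluating
$\nu$ on at most $p^2-1$ matrices, and one test of membership in $\C$.
\end{corollary}

\begin{proof}
While $\nu(U)<0$, look for $c\in\{1\}\cup\{S^dH\mid d\in\F_p\}$ and
$m\in\F_p^\times$ with $\nu(T^{-m}c^{-1}U)=\nu(U)+n/2$, and replace $U$ by
$T^{-m}c^{-1}U$. This does not affect membership in $\G_3$. If $U\in\G_3$ and
$\nu(U)<0$, the first letters of \eqref{normal} provide such a pair, by
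Theorem~\ref{count}\eqref{count1}. If $U\in\G_3$ and $\nu(U)=0$, then $U\in\C$.
So the original matrix lies in $\G_3$ exactly when the process ends in $\C$. In
that case it uses $-2\nu(U)/n$ powers of $T$.
\end{proof}

\section{Thinness}
\label{thinness}

For $a\in\F_p^\times$, let $\sigma_a$ be the automorphism $\omega\mapsto\omega^a$
of $R$. It commutes with complex conjugation, so it acts on $\U_p(R)$, and it
preserves $\C$ and $N_k$. Density of $\Pro\G_3$ in one copy of $\PU(p)$ is known
\cite{CAB}. We need density in the product.

\begin{proposition}
\label{dense}
The map $(\sigma_a)_{1\leq a\leq(p-1)/2}$ sends $\G_3$ to a dense subgroup of
$\PU(p)^{(p-1)/2}$.
\end{proposition}

\begin{proof}
Let $\mathfrak l\subseteq\mathfrak{sl}_p(\CC)^{(p-1)/2}$ be the complexified Lie
algebra of the closure. Since $\PU(p)$ is connected, it suffices to show that
$\mathfrak l$ is the whole product.

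Let $Z=D_x$ and $X\delta_t=\delta_{t+1}$. The nontrivial Pauli operators $X^iZ^j$
form a basis of $\mathfrak{sl}_p(\CC)$. They afford distinct characters of
$\langle X,Z\rangle$, and $\C$ permutes their lines transitively. So $\C$ acts
irreducibly on $\mathfrak{sl}_p(\CC)$. The group $\Pro\G_3$ is infinite by
Theorem~\ref{amalgam}. Thus the projection of $\mathfrak l$ to each factor is
nonzero and $\C$-invariant, and hence is the whole factor.

Suppose that $\mathfrak l$ does not surject onto the product of the factors
$a\neq b$. By Goursat's lemma its image is the graph of an automorphism of
$\mathfrak{sl}_p(\CC)$, which intertwines $\Ad\circ\,\sigma_a$ and
$\Ad\circ\,\sigma_b$. Such an automorphism is inner, or is inner composed with
minus the transpose. So $\sigma_b$ is projectively equivalent to $\sigma_a$ or to
$\sigma_{-a}$ on $\G_3$. Applying this to $ZXZ^{-1}X^{-1}=\omega$ gives
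$\omega^b=\omega^{\pm a}$, a contradiction.

Now fix $a$. For each $b\neq a$, the kernel of the $b$-th projection is an ideal
of $\mathfrak l$ that surjects onto the $a$-th factor. The iterated bracket of
these ideals lies in the $a$-th factor and still surjects onto it, because
$\mathfrak{sl}_p(\CC)$ is perfect. So $\mathfrak l$ contains every factor.
\end{proof}

\begin{theorem}
\label{thin}
Suppose that $(p,k)$ is admissible.
\begin{enumerate}[\upshape (a)]
\item\label{thin1}
The group $\Pro\G_k$ is virtually free and thin.
\item\label{thin2}
Its Euler--Poincar\'e characteristic is
\[
\chi(\Pro\G_k)=-\frac1{p^3(p-1)}\Big(1-\frac1{p+1}-\frac1{p^{k-2}}\Big).
\]
\item\label{thin3}
We have $[\G_k:\G_j]=\infty$ for $3\leq j<k$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{thin1}: An amalgam of finite groups is virtually free
\cite[II.2.6]{Se1}, and so contains no copy of $\Z^2$. By
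Proposition~\ref{dense}, it remains to find a copy of $\Z^2$ in $\Pro\U_p(R)$.

For $p=5$, let $\theta\in\SO_2(\Z[1/5])$ be a rotation with cosine $3/5$. For
$p\geq7$, write $p=a^2+b^2+c^2+d^2$ with $a\neq0$, and let
$\theta\in\SO_3(\Z[1/p])$ be conjugation by the quaternion $a+bi+cj+dk$. The
trace of $\theta$ is $6/5$ or $4a^2/p-1$. This is not an algebraic integer, so
$\theta$ has infinite order. The block matrices
$\diag(\theta^s,\theta^t,1,\dots,1)$, $s,t\in\Z$, have at least one trailing $1$.
They therefore form a copy of $\Z^2$ in $\Pro\U_p(R)$.

\eqref{thin2}: By Theorem~\ref{amalgam} and \cite[Section IX.7]{Br}, we have
$\chi(\Pro\G_k)=1/\#\Pro\C+1/\#\Pro N_k-1/\#\Pro B$. Now use
Proposition~\ref{basic}\eqref{basic4}.

\eqref{thin3}: We compare characteristics, as Serre \cite{Se2} and Ingalls,
Jordan, Keeton, Logan and Zaytman \cite{IJKLZ} did for the qubit
Clifford-cyclotomic groups. The pair $(p,j)$ is also admissible, and
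\eqref{thin2} gives $0<|\chi(\Pro\G_j)|<|\chi(\Pro\G_k)|$. Passing to a subgroup
of finite index multiplies $\chi$ by the index, so the index here is infinite.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{levels}, and \ref{classify}}
\label{proofs}

Theorem~\ref{levels} is the combination of Theorem~\ref{amalgam},
Corollary~\ref{plane}, and Theorem~\ref{thin}.

For Theorem~\ref{main}, recall that $(p,3)$ is admissible, so that
$\G_3\cong\C*_BN_3$. Take the coset representatives $T^m$ and $S^dH$ of
Proposition~\ref{basic}. By the normal form theorem for amalgams
\cite[I.1.2]{Se1}, each element of $\G_3$ is uniquely an alternating product of
nontrivial representatives, followed by an element of $B$. These products
correspond bijectively to the words \eqref{normal}: a final $S^dH$, if there is
one, is absorbed into $c$. This proves \eqref{main1}. Parts \eqref{main2} and
\eqref{main3} are Theorem~\ref{count}, and \eqref{main4} is
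Theorem~\ref{thin}\eqref{thin1}.

We turn to Theorem~\ref{classify}. The Clifford group on $m$ qudits is generated
by the copies of $\C$ on each wire and the gates $(x,y)\mapsto(x,x+y)$ on pairs
of wires. We use the following criterion. The proof of
\cite[Proposition 2.2]{De} derives all the operations listed there from Clifford
gates and the gate \eqref{row}, and \cite[Section 1.6]{De} records that these
operations suffice.

\begin{theorem}[Deaconu]
\label{criterion}
Let $p\geq5$ and $m\geq2$. Suppose that $G\leq\U_{p^m}(R)$ contains the Clifford
group and, on each pair of wires, the permutation gate
\begin{equation}
\label{row}
(x,y)\longmapsto(x,\ y+1-x^{p-1}).
\end{equation}
Then $G$ contains $\SU_{p^m}(R)$.
\end{theorem}

\begin{lemma}
\label{two}
For $p\geq5$, the Clifford+$T$ group on two qudits contains the gate \eqref{row}.
\end{lemma}

\begin{proof}
Let $G$ be this group, and let $\mathcal P$ be the set of functions
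$f\colon\F_p^2\to\F_p$ such that multiplication by $\omega^f$ lies in $G$. Then
$\mathcal P$ is an $\F_p$-vector space, stable under every permutation gate in
$G$. It contains $y$, $x^3$, and $(x\pm y)^3$, and hence also
\[
(x+y)^3+(x-y)^3-2x^3=6xy^2 .
\]
If $\psi(x)y\in\mathcal P$, then conjugating by $H$ on the second wire shows that
$G$ contains the permutations $(x,y)\mapsto(x,y\pm\psi(x))$. So
$x^jy\in\mathcal P$ implies
\[
x(y+x^j)^2-x(y-x^j)^2=4x^{j+1}y\in\mathcal P .
\]
By induction $x^jy\in\mathcal P$ for all $j\geq0$. Now take $\psi=1-x^{p-1}$.
\end{proof}

For $p=2,3$, Theorem~\ref{classify} is Theorem~\ref{known}\eqref{known1} and
\eqref{known2}. Let $p\geq5$. For $m=1$ the index is infinite by
Theorem~\ref{main}\eqref{main4}. For $m\geq2$ the Clifford+$T$ group contains
$\SU_{p^m}(R)$, by Lemma~\ref{two} and Theorem~\ref{criterion}. The determinant
$u$ of a unitary matrix over $R$ satisfies $u\overline u=1$. Since $(\pi)$ is the
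only prime above $p$, this forces $u$ to be integral, and so a root of unity by
Kronecker's theorem. Hence $\SU_{p^m}(R)$ has finite index in $\U_{p^m}(R)$, and
Theorem~\ref{classify} follows.

\begin{thebibliography}{IJKLZ}

\bibitem[Ap]{Ap}
D. M. Appleby, \emph{Symmetric informationally complete--positive operator valued
measures and the extended Clifford group}, J. Math. Phys. \textbf{46} (2005),
052107.

\bibitem[Br]{Br}
K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87,
Springer, 1982.

\bibitem[CAB]{CAB}
E. T. Campbell, H. Anwar, and D. E. Browne, \emph{Magic-state distillation in all
prime dimensions using quantum Reed--Muller codes}, Phys. Rev. X \textbf{2}
(2012), 041021.

\bibitem[CGK]{CGK}
S. X. Cui, D. Gottesman, and A. Krishna, \emph{Diagonal gates in the Clifford
hierarchy}, Phys. Rev. A \textbf{95} (2017), 012329.

\bibitem[De]{De}
M. Deaconu, \emph{An arithmetic characterization of Clifford-cyclotomic
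circuits}, arXiv:2612.11384.

\bibitem[dSL]{dSL}
N. de Silva and O. Lautsch, \emph{The Clifford hierarchy for one qubit or qudit},
arXiv:2501.07939.

\bibitem[Dw]{Dw}
B. Dwork, \emph{On the rationality of the zeta function of an algebraic variety},
Amer. J. Math. \textbf{82} (1960), 631--648.

\bibitem[EP]{EP}
S. Evra and O. Parzanchevski, \emph{Arithmeticity, thinness and efficiency of
qutrit Clifford+T gates}, arXiv:2401.16120.

\bibitem[GS]{GS}
B. Giles and P. Selinger, \emph{Exact synthesis of multiqubit Clifford+$T$
circuits}, Phys. Rev. A \textbf{87} (2013), 032332.

\bibitem[GRT]{GRT}
A. N. Glaudell, N. J. Ross, and J. M. Taylor, \emph{Canonical forms for
single-qutrit Clifford+$T$ operators}, arXiv:1803.05047.

\bibitem[Gr]{Gr}
D. Gross, \emph{Hudson's theorem for finite-dimensional quantum systems},
J. Math. Phys. \textbf{47} (2006), 122107.

\bibitem[HV]{HV}
M. Howard and J. Vala, \emph{Qudit versions of the qubit $\pi/8$ gate},
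Phys. Rev. A \textbf{86} (2012), 022316.

\bibitem[IJKLZ]{IJKLZ}
C. Ingalls, B. W. Jordan, A. Keeton, A. Logan, and Y. Zaytman, \emph{The
Clifford-cyclotomic group and Euler--Poincar\'e characteristics}, Canad. Math.
Bull. \textbf{64} (2021).

\bibitem[JKP]{JKP}
A. Jain, A. R. Kalra, and S. Prakash, \emph{A normal form for single-qudit
Clifford+$T$ operators}, arXiv:2011.07970.

\bibitem[KMM]{KMM}
V. Kliuchnikov, D. Maslov, and M. Mosca, \emph{Fast and efficient exact synthesis
of single-qubit unitaries generated by Clifford and $T$ gates}, Quantum Inf.
Comput. \textbf{13} (2013), 607--630.

\bibitem[KS]{KS}
V. Kliuchnikov and S. Sch\"onnenbeck, \emph{Stabilizer operators and Barnes--Wall
lattices}, arXiv:2404.17677.

\bibitem[MA]{MA}
K. Matsumoto and K. Amano, \emph{Representation of quantum circuits with Clifford
and $\pi/8$ gates}, arXiv:0806.3834.

\bibitem[PJKS]{PJKS}
S. Prakash, A. Jain, B. Kapur, and S. Seth, \emph{Normal form for single-qutrit
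Clifford+$T$ operators and synthesis of single-qutrit gates}, Phys. Rev. A
\textbf{98} (2018), 032304.

\bibitem[Se1]{Se1}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Se2]{Se2}
J.-P. Serre, \emph{Le groupe quaquaversal, vu comme groupe $S$-arithm\'etique},
Oberwolfach Rep. \textbf{6} (2009).

\bibitem[vdK]{vdK}
W. van der Kulk, \emph{On polynomial rings in two variables}, Nieuw Arch. Wisk.
(3) \textbf{1} (1953), 33--41.

\end{thebibliography}

\end{document}
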